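# Tight Bounds for Single-Source Personalized PageRank with Absolute Error Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Personalized PageRank (PPR) value $\pi(s,t)$ is the probability that a random walk from $s$, stopped with probability $\alpha$ before each step, ends at $t$. Given $s$, we want to estimate every $\pi(s,t)$ within $\varepsilon$. For fixed $\alpha$, Wei, Wen, and Yang (ICDT 2024) achieved time $\tilde O(\sqrt m/\varepsilon)$ on directed graphs with $m$ edges and $\tilde O(\sqrt\Delta/\varepsilon)$ on undirected graphs of maximum degree $\Delta$. We improve these bounds and prove matching lower bounds. The number of graph queries needed is

- $\Theta(\min\{m,U^\theta\})$ on undirected graphs, where $U=\tilde\Theta\big(\min\{\Delta/\varepsilon,\ \sqrt{\Delta/\alpha}/\varepsilon,\ 1/(\alpha\varepsilon^2)\}\big)$ and $\theta=\theta(\Delta,\alpha)<1$ are explicit;
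- $\tilde\Theta(\min\{n,\varepsilon^{-2},(n^\gamma/\varepsilon)^{2/3}\})$ on undirected $n$-node graphs whose degrees obey a power law with exponent $\gamma\in(\frac12,1)$, for fixed $\alpha$;
- $\tilde\Theta(\min\{m,\varepsilon^{-\kappa}/\alpha\})$ on directed graphs with degrees at most $\Delta$, for an explicit $\kappa=\kappa(\Delta,\alpha)<2$.

The first bound is tight up to an absolute constant, simultaneously in $m$, $\Delta$, $\alpha$, $\varepsilon$, and the failure probability. For fixed $\alpha$, the sublinear bounds also hold for running time.

## 1 Introduction

Personalized PageRank [4] scores the nodes of a graph by their proximity to a source. It underlies local graph partitioning [1] and many methods in graph learning. On a large graph, one wants to estimate these scores after reading only a small part of the input.

We study the single-source problem with absolute error, as formulated by Wei, Wen, and Yang [17]. Their algorithms left a polynomial gap to the known lower bounds. Later work closed this gap for directed graphs of unrestricted degree. We close it for undirected graphs, and we determine how degree restrictions change the answer in both settings.

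### 1.1 Problem Formulation

Let $G=(V,E)$ be a simple graph with $n$ nodes, at most $m$ edges, and degrees at most $\Delta$. In a directed graph, $\Delta$ bounds both in-degrees and out-degrees. Every node has an out-neighbor. Fix $\alpha\in(0,\frac12]$ and put $\beta=1-\alpha$. An *$\alpha$-discounted walk* stops with probability $\alpha$ before each step and otherwise moves to a uniformly random out-neighbor. Its endpoint, when it starts at $s$, has distribution $\pi(s,\cdot)$.

**Definition 1 (SSPPR-A).** Given $s$ and $\varepsilon$, return a sparse vector $\hat\pi$ with $|\hat\pi(t)-\pi(s,t)|\le\varepsilon$ for all $t$.

**Definition 2 (SSPPR-D).** Given an undirected graph, $s$, and $\varepsilon_d$, return a sparse vector $\hat\pi$ with $|\hat\pi(t)-\pi(s,t)|\le\varepsilon_d\,d(t)$ for all $t$, where $d(t)$ is the degree of $t$.

An algorithm may fail with probability $p\le\frac13$, and *w.h.p.* means $p=1/n$. One *query* returns a degree or the $i$-th in- or out-neighbor of a node. Costs are expectations on a worst-case input. Running time also counts arithmetic and dictionary operations. We assume $\varepsilon,\varepsilon_d\le\varepsilon_0$ and $m\ge m_0$ for suitable absolute constants. A tilde hides factors polylogarithmic in $n/(\alpha\varepsilon)$.

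### 1.2 Prior Complexity Bounds

**Lower Bounds.** Output size gives $\Omega(\min\{n,1/\varepsilon\})$ [17]. For directed graphs and fixed $\alpha$, Jiang, Liu, Luo, and Xiao [11] proved $\Omega(\min\{m,1/\varepsilon^2\})$; see also [18]. For undirected graphs, the relative-error bounds of Bertram and Jensen [2] imply $\Omega(\min\{m,1/\varepsilon\})$. None of these results restricts the degree.

**Upper Bounds.**

- Monte Carlo [9] takes $\tilde O(1/(\alpha\varepsilon^2))$ time. For fixed $\alpha$ and $p$, the logarithm can be removed [11, 18].
- Forward Push [1] solves SSPPR-D in $O(1/(\alpha\varepsilon_d))$ time. Recent work reduces this to $\tilde O(1/(\sqrt\alpha\,\varepsilon_d))$ [7, 19], and to $\varepsilon_d^{-1-o(1)}$ with idealized linear solves [13]. For SSPPR-A, these methods need $\varepsilon_d=\varepsilon/\Delta$.
- The algorithm of [17] takes $\tilde O(\sqrt m/(\alpha\varepsilon))$ time on directed graphs. On undirected graphs it takes time
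$$\tilde O\Big(\frac1{\alpha\varepsilon}\sqrt{\textstyle\sum_t\pi(s,t)d(t)}\Big)\le\tilde O\Big(\frac{\sqrt\Delta}{\alpha\varepsilon}\Big).$$

### 1.3 Motivations

The hard instances for directed graphs use low-degree nodes that receive much probability mass. The symmetry of undirected PPR prevents this, so those instances do not tell us whether the factor $\sqrt\Delta$ is necessary. Nor do the known bounds say whether $1/\alpha$ is the right dependence on $\alpha$, or whether it helps that real graphs have few high-degree nodes. We answer these three questions.

### 1.4 Our Results

**Tight Bounds for Undirected Graphs.** For $\Delta\ge3$, let $b=\Delta-1$ and define $z>1$ and $\theta$ by
$$\beta\Big(bz+\frac1z\Big)=\Delta,\qquad \theta=\frac{\ln b}{\ln(bz)}.$$
Put $\rho=1/(\alpha\Delta\varepsilon^2)$ and $\Lambda=\ln(1/p+\rho)$. Let $U=\min\{U_1,U_2,U_3\}$, where
$$U_1=\frac\Delta\varepsilon,\qquad U_2=\frac1\varepsilon\sqrt{\frac{\Delta\Lambda}{\alpha}},\qquad U_3=\frac{\ln(1/p)}{\alpha\varepsilon^2}.$$
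Our main result, Theorem 13, is that SSPPR-A has query complexity
$$\Theta\big(\min\{m,U^\theta\}\big),$$
with absolute implied constants. Here $1-\theta=\Theta(\alpha/\ln\Delta)$, so $U^\theta=\Theta(U)$ whenever $\alpha\ln(1/\varepsilon)=O(\ln\Delta)$. The theorem has three consequences.

- For fixed $\alpha$ and $\varepsilon^{-\Omega(1)}\le\Delta\le\varepsilon^{-2}$, the factor $\sqrt\Delta$ in [17] is necessary on large graphs.
- The factor $1/\alpha$ is not necessary. In queries, $\min\{\alpha^{-1/2},\sqrt\Delta\}$ suffices.
- For fixed $\Delta$ and $\alpha$, the cost is polynomially below $1/\varepsilon$. For $\Delta=3$ and $\alpha=\frac13$, it is $\Theta(\varepsilon^{-1/2})$.

We also obtain $\Theta(\min\{m,\varepsilon_d^{-\theta}\})$ for SSPPR-D (Corollary 14).

**Improved Bounds for Skewed Degrees.** Theorem 9 strengthens the instance-dependent bound of [17]. In particular, for fixed $\alpha$ it gives time
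$$\tilde O\Big(\frac1\varepsilon+\Big(\frac{\sum_td(t)^2}{\varepsilon^2}\Big)^{1/3}\Big).$$
This is polynomially faster on power-law degree sequences, where we prove it optimal (Theorem 16). For example, at $\varepsilon=n^{\gamma/2-1}$ the previous worst-case bounds are at least linear in $n$, and ours is $\tilde O(n^{(2+\gamma)/3})$.

**Tight Bounds for Directed Graphs.** For $\Delta\ge2$, put
$$\xi=\log_\Delta(1/\beta),\qquad \kappa=\max\Big\{\frac2{1+4\xi},\frac1{1+\xi}\Big\}.$$
The query complexity is $\tilde\Theta(\min\{m,\varepsilon^{-\kappa}/\alpha\})$ (Theorem 17).

| Graphs | Previous upper bound | This paper (upper and lower) |
|---|---|---|
| Undirected | $\tilde O\big(\min\{m,\frac\Delta\varepsilon,\frac{\sqrt\Delta}{\alpha\varepsilon},\frac1{\alpha\varepsilon^2}\}\big)$ | $\Theta(\min\{m,U^\theta\})$ |
| Power-law degrees, fixed $\alpha$ | $\tilde O(\min\{n,\varepsilon^{-2},n^{\gamma/2}/\varepsilon\})$ | $\tilde\Theta(\min\{n,\varepsilon^{-2},(n^\gamma/\varepsilon)^{2/3}\})$ |
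| Directed | $\tilde O\big(\min\{m,\frac1{\alpha\varepsilon^2}\}\big)$ | $\tilde\Theta(\min\{m,\varepsilon^{-\kappa}/\alpha\})$ |

*Table 1. Query complexity of SSPPR-A.*

**Remark.** Our undirected algorithm runs in $O(U^\theta/\alpha)$ time, so its time is optimal up to a constant only for fixed $\alpha$. For general $\alpha$, Appendix C gives time $\tilde O(\sqrt\Delta/(\alpha^{3/4}\varepsilon))$, and time $U^{\theta+o(1)}$ in the idealized model of [13]. We do not remove that idealization. Also, our hard instances are sparse, and we do not treat $n$ as a parameter independent of $m$.

**Paper Organization.** Sections 2 and 3 give related work and tools. Sections 4 and 5 present and analyze the undirected algorithms, and Section 6 proves the lower bounds. The appendices contain tail bounds, the directed case, and running times for small $\alpha$.

## 2 Other Related Work

Our algorithms build on known components. Sampling from the residue of Forward Push is the method of FORA [16]. Leaving part of the residue at a pushed node, to bound the explored volume, is due to [1]. Algorithm 1 combines the two, and what is new there is the sharp analysis.

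Algorithm 2 takes its target-dependent thresholds from [17] and its use of symmetry from [14]. Pushing from both ends before sampling was used by Cui, Wang, and Wei [6] to obtain an $\varepsilon^{-2/3}$ dependence for a single effective resistance.

Thorup, Wang, Wei, and Yang [15] found degree-dependent exponents for estimating one PageRank centrality in directed graphs. Gleich, Kloster, and Nassar [10] studied sparse approximations of PPR under skewed degree sequences. Degree-preserving edge swaps, which we use to hide information, appear in earlier PPR lower bounds [2, 3].

The power-law bound in [17] rests on an assumption about PPR values, namely that the largest one is $\Theta(n^{\gamma-1})$. Since $\pi(s,s)\ge\alpha$, that assumption cannot hold literally for fixed $\alpha$ and large $n$. We restrict only the degrees.

## 3 Notations and Tools

### 3.1 Notations

Graphs are undirected except in Appendix B. The *volume* of a set is the sum of its degrees, and $e_s$ is the indicator vector of $s$. We use the standard symmetry
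$$d(u)\pi(u,v)=d(v)\pi(v,u).\tag{1}$$
For $r\ge0$, let $\mu=\sum_vr(v)\pi(v,\cdot)$. Then $y=\mu/d$ satisfies
$$d(v)y(v)=\alpha r(v)+\beta\sum_{u\sim v}y(u).\tag{2}$$

The inequalities $\Delta+(\Delta-2)(z-1)\le bz+1/z\le\Delta z$ give
$$1/\beta\le z\le1+6\alpha\le4,\qquad\theta\ge\tfrac13,\qquad1-\theta\le9\alpha.\tag{3}$$

### 3.2 Monte Carlo

For $r\ge0$, the procedure $\mathtt{Sample}(r,\omega)$ runs $W=\lceil\omega\|r\|_1\rceil$ independent discounted walks, each starting from the distribution $r/\|r\|_1$. Each walk adds $\|r\|_1/W\le1/\omega$ to $\hat\mu$ at its endpoint. The walks cost $O((1+\omega\|r\|_1)/\alpha)$ in expectation, and $\mathbb E\hat\mu=\mu$. For $g:V\to[0,B]$, Bernstein's inequality (Appendix A) gives
$$\Pr\big[|\langle\hat\mu-\mu,g\rangle|\ge x\big]\le2\exp\Big(-\frac{x^2\omega}{2B(\langle\mu,g\rangle+x/3)}\Big).\tag{4}$$

## 4 Our Algorithms for the SSPPR-A Query

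### 4.1 High-Level Ideas

Pushing from $s$ with threshold $1/U$ leaves at most $\Delta/U$ of each PPR value unaccounted for. Sampling this remainder with $\omega\approx\alpha U$ gives variance about $\Delta/(\alpha U^2)$, which explains $U_2$.

Bounded degree helps further. To spread over a volume $U$, mass must travel far from $s$, and the discount absorbs most of it on the way. We show that only $O(U^{\theta-1})$ mass survives. This reduces both the explored volume and the number of walks.

When few nodes have high degree, we can afford a second push from each of them. Their estimators then benefit from the pushes at both ends.

### 4.2 Techniques

The procedure $\mathtt{Push}(s,U)$ starts with $q=0$ and $r=e_s$, and caches all query answers. If $U<1$, it returns at once. Otherwise it runs one phase for each $U'=U/2^{\lfloor\log_2U\rfloor},\dots,U/2,U$. While some $v$ has $r(v)>d(v)/U'$, the phase *pushes* $v$ as follows.

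1. Set $x=r(v)-d(v)/(2U')$ and subtract $x$ from $r(v)$.
2. Add $\alpha x$ to $q(v)$.
3. Add $\beta x/d(v)$ to $r(u)$ for every neighbor $u$ of $v$.

The usual push invariant [1] shows that the output satisfies
$$\pi(s,\cdot)=q+\mu,\qquad q\ge0,\qquad0\le r\le d/U,\qquad\|r\|_1\le1.\tag{5}$$
By (1), $\sum_vd(v)\pi(v,t)=d(t)$. Hence
$$0\le\mu(t)\le\min\{\pi(s,t),\,d(t)/U\}.\tag{6}$$

### 4.3 Main Algorithms

**Algorithm 1 (worst-case optimal).**

1. Compute $(q,r)=\mathtt{Push}(s,U)$, with $U$ as in Section 1.4.
2. If $U=U_1$, return $q$. Otherwise return $q+\mathtt{Sample}(r,56\alpha U)$.

**Algorithm 2 (degree-sensitive).** Let $C$ be a sufficiently large constant, and start with $T=1/(\alpha\varepsilon)$.

1. Compute $(q,r)=\mathtt{Push}(s,T)$ and $\mu'=\mathtt{Sample}(r,C\ln n/\varepsilon)$.
2. Call $t$ a *candidate* if $\mu'(t)>\varepsilon/2$. For each candidate put $T_t=d(t)\mu'(t)/(\alpha\varepsilon^2T)$.
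3. If $\sum_tT_t>2T$, double $T$ and go to Step 1.
4. Compute $\mu''=\mathtt{Sample}(r,C\alpha T\ln n)$. For each candidate compute $(q_t,r_t)=\mathtt{Push}(t,T_t)$.
5. Return $\hat\pi(t)=q(t)$ for non-candidates. For candidates, return
$$\hat\pi(t)=q(t)+\sum_v\frac{d(t)}{d(v)}\big(r(v)q_t(v)+\mu''(v)r_t(v)\big).$$

## 5 Analyses for the SSPPR-A Query

### Correctness Analysis

We first give a union bound whose cost depends on the largest entry of $\mu$ and not on $n$.

**Lemma 3.** *Suppose $\|\mu\|_1\le1$, $\|\mu\|_\infty\le h$, and $\varepsilon\le h\le1$. If $\omega\ge28h\varepsilon^{-2}\ln\frac1{hp}$, then $\|\hat\mu-\mu\|_\infty\le\varepsilon$ with probability at least $1-p$.*

*Proof.* Put each node with $\mu(t)\ge\varepsilon/4$ in its own group. Pack the other nodes greedily into groups of mass below $\varepsilon/2$, all but one of mass at least $\varepsilon/4$. It suffices to estimate each group's mass within $\varepsilon/2$. Indeed, in a packed group both $\mu(t)$ and $\hat\mu(t)$ then lie in $[0,\varepsilon]$.

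For a group $J$, let $x_J=\max\{\mu(J),\varepsilon/4\}\le h$. Then $\sum_Jx_J\le\frac32$. By (4), group $J$ fails with probability at most $2e^{-A/x_J}$, where $A=\varepsilon^2\omega/14\ge2h\ln\frac1{hp}\ge h$. The function $e^{-A/x}/x$ increases on $(0,A]$. The total failure probability is therefore at most
$$\frac2he^{-A/h}\sum_Jx_J\le\frac3h(hp)^2\le p.\qquad\square$$

**Theorem 4.** *Algorithm 1 answers SSPPR-A with probability at least $1-p$.*

*Proof.* If $U=U_1$, use (6). Otherwise apply Lemma 3 with $h=\min\{1,\Delta/U\}\ge\varepsilon$. We need $\alpha\varepsilon^2U/h\ge\frac12\ln\frac1{hp}$.

If $U=U_2$, the left side is at least $\Lambda$. Also $1/h\le\max\{1,\sqrt{\rho\Lambda}\}\le e^\Lambda$, so $\ln\frac1{hp}\le2\Lambda$.

If $U=U_3$, the left side is $\ln(1/p)/h\ge\ln(1/p)\,(1+\ln(1/h))\ge\ln\frac1{hp}$. $\square$

**Lemma 5.** *Algorithm 2 always leaves its loop with $T\le2\sqrt n/(\alpha\varepsilon)$. With probability at least $1-n^{-2}$, the following holds in every round: non-candidates have $\mu(t)\le\varepsilon$, and candidates have $\mu(t)/2\le\mu'(t)\le2\mu(t)$.*

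*Proof.* We always have $\sum_tT_t\le n/(\alpha\varepsilon^2T)$. This proves the first claim and bounds the number of rounds by $O(\log n)$. By (4) and a union bound, with the stated probability
$$|\mu'(t)-\mu(t)|\le\tfrac12\max\{\mu(t),\varepsilon/2\}$$
for all nodes and rounds. Both remaining claims follow from this inequality and the threshold $\varepsilon/2$. $\square$

**Theorem 6.** *Algorithm 2 answers SSPPR-A w.h.p.*

*Proof.* Assume the event of Lemma 5, so non-candidates are estimated correctly. For a candidate $t$, put $g_t(u)=d(t)r_t(u)/d(u)$. Applying (5) with source $t$, and then (1), gives
$$\pi(v,t)=\frac{d(t)}{d(v)}q_t(v)+\sum_u\pi(v,u)g_t(u).$$
Sum this against $r(v)$. The error at $t$ is then exactly $\langle\mu''-\mu,g_t\rangle$, and $\langle\mu,g_t\rangle\le\mu(t)\le2\mu'(t)$.

Moreover, $0\le g_t\le d(t)/T_t=\alpha\varepsilon^2T/\mu'(t)$ and $\varepsilon/3\le\mu'(t)$. By (4), the error exceeds $\varepsilon$ with probability at most $2n^{-C/6}$. A union bound finishes the proof. $\square$

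### Complexity Analysis

The next lemma is the source of the exponent $\theta$.

**Lemma 7.** *For $U\ge1$, $\mathtt{Push}(s,U)$ returns a residue with $\|r\|_1\le33U^{\theta-1}$. It uses $O(U^\theta)$ queries and $O(U^\theta/\alpha)$ time.*

*Proof.* Define $\phi(v)=z^{\operatorname{dist}(s,v)}+6$ on the component of $s$. We claim that $\beta$ times the average of $\phi$ over the neighbors of $v$ is at most $\phi(v)$.

If $v\ne s$, at least a $1/\Delta$ fraction of its neighbors are one step closer to $s$, and the others are at most one step farther. The claim then follows from the definition of $z$. If $v=s$, then $\beta(z+6)\le7$ by (3).

Thus no push increases $\langle r,\phi\rangle$, which starts at $7$. The residue at distance at least $j$ from $s$ is consequently at most $7z^{-j}$.

The nodes at distance less than $j$ have volume at most $3\Delta b^{j-1}\le5b^j$, so they hold residue at most $5b^j/U$. Choose $j=\lfloor\log_bU^\theta\rfloor$. Since $\theta\ln z/\ln b=1-\theta$, we have $z^{-j}\le4U^{\theta-1}$. Adding the two parts gives $\|r\|_1\le33U^{\theta-1}$.

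The same bound holds after each phase, with $U'$ in place of $U$. A node pushed in that phase retains residue at least $d(v)/(2U')$. The nodes pushed in the phase therefore have volume $O(U'^{\,\theta})$, which bounds the new queries.

A push at $v$ costs $O(d(v))$ time and lowers $\|r\|_1$ by at least $\alpha d(v)/(2U')$. The phase starts with $\|r\|_1=O(U'^{\,\theta-1})$, so it takes $O(U'^{\,\theta}/\alpha)$ time. Both bounds sum geometrically because $\theta\ge\frac13$. $\square$

**Theorem 8.** *Algorithm 1 uses $O(U^\theta)$ queries and $O(U^\theta/\alpha)$ time in expectation.*

*Proof.* Lemma 7 bounds the push and shows that the walks cost $O(1/\alpha+U^\theta)$. Walks are used only if $U=U_3$ or $U=U_2\le U_1$. In the latter case $\Delta\ge\Lambda/\alpha$. So $U\ge1/\alpha$ in both cases. By (3), $U^\theta\ge\alpha^{9\alpha}/\alpha=\Omega(1/\alpha)$. $\square$

**Theorem 9.** *Let $T^*$ be the least $T\ge1/(\alpha\varepsilon)$ such that*
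$$\sum_td(t)\min\{\pi(s,t),d(t)/T\}\le\alpha\varepsilon^2T^2.$$
*Algorithm 2 uses $\tilde O(T^*)$ queries and $\tilde O(T^*/\alpha)$ time in expectation. Moreover,*
$$T^*\le\frac1{\alpha\varepsilon}+\min\Big\{\frac1\varepsilon\sqrt{\frac{\sum_t\pi(s,t)d(t)}{\alpha}},\ \Big(\frac{\sum_td(t)^2}{\alpha\varepsilon^2}\Big)^{1/3}\Big\}.$$

*Proof.* On the event of Lemma 5, inequality (6) gives $\sum_tT_t\le2T$ as soon as $T\ge T^*$. The loop then ends with $T\le2T^*$. There are at most $2/\varepsilon$ candidates, so Lemma 7 bounds all pushes by $O(T^*)$ queries and $O(T^*/\alpha)$ time. Step 5 scans the supports of these pushes, and the walks cost $\tilde O(T^*)$.

Outside that event, $T\le2\sqrt n\,T^*$, which contributes negligibly to the expectation. The bound on $T^*$ follows by using each term of the minimum in its definition separately. $\square$

## 6 Lower Bounds for the SSPPR-A Query

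Each family below has fixed nodes and degrees, and is indexed by hidden bits. A bit decides how two edges pair up four endpoints, and the exchanged neighbors have equal degrees. Any query can therefore be answered by reading at most one bit. This remains true if the algorithm may test adjacency, sample random nodes, or read neighbor lists sorted by degree.

We reveal everything except the bits and count the bits read. If the bits are independent, then the unread ones keep their joint distribution when we condition on the algorithm's coins and answers.

### 6.1 Undirected Graphs

Let $N\ge1$ be an integer with $2N+1\le\Delta$. A *block* has an *anchor* $a$ adjacent to nodes $u_i,u_i'$, and a *target* $t$ adjacent to nodes $v_i,v_i'$, for $1\le i\le N$. Bit $i$ supplies two more edges:
$$\text{value }0:\ u_iu_i',\ v_iv_i';\qquad\quad\text{value }1:\ u_iv_i,\ u_i'v_i'.\tag{7}$$

Take a tree of depth $k\ge1$ rooted at $s$. The root has $b_0\le b$ children, and every other internal node has $b$ children. Make each of the $K=b_0b^{k-1}$ leaves the anchor of its own block. The graph has maximum degree at most $\Delta$ and at most $8KN$ edges. Any real number at least $1$ can be rounded down to such a $K$, losing at most a factor of $2$.

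We first show that each block can be decoded separately.

**Lemma 10.** *If a block has $w$ bits equal to $1$, then*
$$\frac{\pi(s,t)/d(t)}{\pi(s,a)/d(a)}=f(w):=\frac w{w+\sigma N},\qquad\text{where }\ \sigma=\frac{\alpha(2+\beta)^2}{\beta^3}\in[9\alpha,50\alpha].$$

*Proof.* Put $y=\pi(s,\cdot)/d$, and let $x_i$ be bit $i$. Solving (2) at the four nodes of index $i$ gives
$$y(v_i)=y(v_i')=\frac\beta{2-\beta}\,y(t)+x_i\,\frac{\beta^2}{4-\beta^2}\big(y(a)-y(t)\big).$$
Substitute this into (2) at $t$ and use $2-\beta-\beta^2=\alpha(2+\beta)$. The result is $\sigma Ny(t)=w\,(y(a)-y(t))$. $\square$

**Lemma 11.** *For all values of the bits, every anchor $a$ satisfies $\pi(s,a)\ge K^{-1/\theta}/24$.*

*Proof.* Let $X_0,X_1,\dots$ be the undiscounted walk from $s$, and let $\tau$ be the time at which it first reaches an anchor. Up to time $\tau$, the process $\beta^iz^{\operatorname{depth}(X_i)}$ is a bounded submartingale. This follows from the definition of $z$ and, at the root, from $\beta z\ge1$. Hence
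$$\mathbb E\beta^\tau\ge z^{-k}\ge\tfrac14K^{1-1/\theta}.$$
The tree is symmetric and all anchors have equal degree. Summing over anchors $a'$ and using (1), we get
$$\pi(s,a)=\frac{\mathbb E\beta^\tau}K\sum_{a'}\pi(a',a)=\frac{\mathbb E\beta^\tau}K\sum_{a'}\pi(a,a').$$

It remains to show that $g=\min_a\sum_{a'}\pi(a,a')$ is at least $\frac16$. Let $\tau^+$ be the time a walk from an anchor takes to return to the set of anchors.

- If the first step enters the block, Kac's return-time formula for the block gives mean at most $12N/(2N)=6$.
- If the first step enters the tree, the depth has drift at least $\frac13$ until the return. The mean is then at most $1+3$.

Thus $\mathbb E\beta^{\tau^+}\ge1-6\alpha$, and so $g\ge\alpha+(1-6\alpha)g$. This gives $g\ge\frac16$. $\square$

**Lemma 12.** *There is an absolute constant $c>0$ with the following property. Suppose $p\le e^{-96}$ and*
$$\varepsilon K^{1/\theta}\le c\min\Big\{1,\sqrt{\frac{\ln(K/p)}{\alpha N}}\Big\}.\tag{8}$$
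*Then estimating the PPR values of all anchors and targets within $\varepsilon$, with failure probability at most $p$, requires at least $KN/64$ expected queries.*

*Proof.* By Lemma 11 and (8), $\varepsilon\le\pi(s,a)/2$ for every anchor. Correct estimates thus determine $\pi(s,t)/\pi(s,a)$ within $4\varepsilon/\pi(s,a)$. By Lemma 10, they determine $f(w)$ in every block within
$$\eta=144\,\varepsilon K^{1/\theta}.$$

Choose the bits independently, each equal to $1$ with probability $\zeta=\max\{\alpha,1/(2N)\}$. Put $\lambda=\zeta N\ge\frac12$ and $\ell=\frac12\ln(K/p)\ge48$.

Suppose the algorithm reads at most $KN/64$ bits in expectation. Then it finds at most $K\lambda/64$ ones in expectation. Call a block *open* if, at termination, at most $N/2$ of its bits have been read and at most $\lambda/2$ ones have been found in it. The expected number of blocks that are not open is at most $K/16$. With probability at least $\frac78$, at least $K/2$ blocks are therefore open.

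Condition on such a run. In an open block, $w=w_0+X$, where $w_0\le\lambda/2$ is known and $X$ is binomial with mean $\nu\in[\lambda/2,\lambda]$. The variables $X$ of different blocks are independent. We exhibit two events, each of probability at least $e^{-\ell}$, on which the values of $f(w)$ are far apart. We use $\sigma N\le50\lambda$ and
$$f(w')-f(w)=\frac{\sigma N}{w+\sigma N}\cdot\frac{w'-w}{w'+\sigma N}.\tag{9}$$

*Case 1: $\lambda\le\ell/2$.* We have $\Pr[X=0]\ge e^{-2\lambda}\ge e^{-\ell}$. The Paley–Zygmund inequality gives
$$\Pr[X\ge\lambda/4]\ge\frac{\nu}{4(\nu+1)}\ge\frac1{20}.$$
Either $\lambda=\frac12$ and $w_0=0$, or $\lambda=\alpha N$ and $\sigma N\ge9\lambda$. In both situations, (9) gives $f(w_0+\lambda/4)-f(w_0)=\Omega(1)$.

*Case 2: $\lambda>\ell/2$.* Now $\lambda=\alpha N$. Put $\delta=\sqrt{\ell/(16\nu)}\le\frac12$, so that $\delta^2\nu=\ell/16\ge3$. By the reverse Chernoff bound (Appendix A), each of the events $X\le(1-\delta)\nu$ and $X\ge(1+\delta)\nu$ has probability at least $e^{-\ell}$. The two thresholds for $w$ lie in $[0,2\lambda]$, and $\sigma N\ge9\lambda$. By (9), the values of $f$ are separated by $\Omega(\delta\nu/\lambda)=\Omega(\sqrt{\ell/(\alpha N)})$.

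If $c$ is small enough, (8) makes the separation exceed $2\eta$ in both cases. The algorithm's estimate is then wrong on at least one of the two events. So the open blocks fail independently, each with probability at least $e^{-\ell}=\sqrt{p/K}$. The overall failure probability is at least
$$\tfrac78\big(1-e^{-\sqrt{pK}/2}\big)\ge\tfrac78\big(1-e^{-\sqrt p/2}\big)>p,$$
a contradiction. $\square$

We can now prove the main result.

**Theorem 13.** *Let $\Delta\ge3$, $\alpha\le\frac12$, $p\le\frac13$, $\varepsilon\le\varepsilon_0$, and $m\ge m_0$. On undirected graphs with at most $m$ edges and maximum degree at most $\Delta$, the query complexity of SSPPR-A is $\Theta(\min\{m,U^\theta\})$. The implied constants are absolute.*

*Proof.* For the upper bound, run Algorithm 1 or read the whole component of $s$.

For the lower bound we may assume $p\le e^{-96}$. Indeed, the coordinatewise median of $O(1)$ runs reduces the failure probability to this level, and decreasing $p$ does not decrease $U$.

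Condition (8) is preserved when $K\ge1$ or $N\ge1$ is decreased. Suppose real numbers $K\ge1$ and $1\le N\le\Delta/3$ satisfy (8). We can decrease them until $8KN\le m$, round them down, and apply Lemma 12. This gives the lower bound $\Omega(\min\{m,KN\})$. It remains to find such a pair with $KN=\Omega(U^\theta)$.

Let $x=U/\Delta$, and let $x_0$ be a large constant.

If $x\le x_0$, take $K=1$ and $N=\min\{\Delta/3,c^2U_3\}$. For $\varepsilon_0\le c$, we have $N\ge1$ and (8) holds. Moreover $N=\Omega(U)$.

If $x>x_0$, take $N=\Delta/3$ and $K=(x/x_0)^\theta$. Then $KN=\Omega(U^\theta)$. Since $U\le\min\{U_1,U_2\}$,
$$\varepsilon K^{1/\theta}\le\frac1{x_0}\min\Big\{1,\sqrt{\frac\Lambda{\alpha\Delta}}\Big\}.\tag{10}$$
When $\alpha\Delta\le1$, this implies (8) for $x_0\ge1/c$.

When $\alpha\Delta>1$, we claim that $\rho\le x^2$. This is clear for $\rho\le1$. For $\rho>1$, every term of
$$x=\min\{1/\varepsilon,\ \sqrt{\rho\Lambda},\ \rho\ln(1/p)\}$$
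is at least $\sqrt\rho$, which proves the claim. Using $\theta\ge\frac13$, we conclude that
$$\Lambda\le2\ln(x/p)\le(6+2\ln x_0)\ln(K/p).$$
Hence (10) implies (8) once $x_0\ge\sqrt{6+2\ln x_0}/c$. $\square$

**Corollary 14.** *In the same range, SSPPR-D has query complexity $\Theta(\min\{m,\varepsilon_d^{-\theta}\})$.*

*Proof.* For the upper bound, run $\mathtt{Push}(s,1/\varepsilon_d)$ or read the component. For the lower bound, take $N=1$. Anchors and targets then have degree at most $3$. After the same median reduction, Lemma 12 applies with $\varepsilon=3\varepsilon_d$ and $K=\Theta(\min\{m,\varepsilon_d^{-\theta}\})$. $\square$

### 6.2 Power-Law Graphs

We use the following form of Erdős's argument for the Littlewood–Offord problem [8].

**Lemma 15.** *Let $N\ge200$. Suppose $F:\{0,1\}^N\to\mathbb R$ increases by at least $\delta$ whenever a $0$ is changed to a $1$. Fix at most $N/2$ coordinates and choose the others uniformly. If $\varepsilon\le\delta\sqrt N/30$, then any given number is within $\varepsilon$ of $F$ with probability at most $\frac15$.*

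*Proof.* The points in question contain no chain with more than $2\varepsilon/\delta+1$ elements. They therefore split into at most that many antichains. By Sperner's theorem, each antichain has probability at most $\sqrt{2/N}$. $\square$

An algorithm that reads at most $N/8$ bits in expectation reads at most $N/2$ with probability at least $\frac34$. So estimating such an $F$ with success probability $\frac23$ takes $\Omega(N)$ queries.

**Theorem 16.** *Fix $\alpha$, $\gamma\in(\frac12,1)$, and $C_0\ge8$. Consider undirected $n$-node graphs whose $j$-th largest degree is at most $C_0(n/j)^\gamma$ for every $j$. On these graphs, answering SSPPR-A w.h.p. has time and query complexity*
$$\tilde\Theta\big(\min\{n,\ \varepsilon^{-2},\ (n^\gamma/\varepsilon)^{2/3}\}\big).$$

*Proof.* **Upper bound.** Here $m=O(n)$ and $\sum_td(t)^2=O(n^{2\gamma})$. Power iteration and Monte Carlo give the first two terms. Theorem 9 gives $\tilde O(1/\varepsilon+(n^\gamma/\varepsilon)^{2/3})$. If $1/\varepsilon$ is the larger of these two summands, both exceed $n$, and power iteration applies instead.

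**Construction.** Let $400\le N^*\le n/20$. Build a tree level by level, starting with $N_0=1$ node. While $N_i\le N^*/2$, give each of the $N_i$ nodes on level $i$
$$b_i=\big\lfloor\min\{(n/N_i)^\gamma,\ N^*/N_i\}\big\rfloor\ge2$$
children. If the second term attains the minimum, the process stops after that step. Otherwise $n/N_{i+1}\le2(n/N_i)^{1/2}\le(n/N_i)^{3/4}$. The process thus ends at a level $h=O(\log\log n)$ with $N\in(N^*/2,N^*]$ nodes.

Give the $i$-th node on level $h$ two children $u_i,u_i'$. Call the resulting tree $H$ and its root $s$. Take a second copy, with root $t$ and leaves $v_i,v_i'$, and join the leaves according to (7). Put the remaining nodes on a separate cycle.

List the tree nodes by level. A node on level $i<h$ has position $j\le4N_i$ and degree at most $2(n/N_i)^\gamma\le8(n/j)^\gamma$. All other degrees are at most $3$. So the graph belongs to the class.

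**Effect of one bit.** Let $y=\pi(s,\cdot)/d$. For $v\in H$ with copy $\bar v$, put $y^\pm(v)=y(v)\pm y(\bar v)$. By symmetry, $y(u_i)=y(u_i')$ and $y(v_i)=y(v_i')$.

Let $D$ be the diagonal matrix of the graph degrees of the nodes of $H$, and let $A_H$ be the adjacency matrix of $H$. Let $E_i$ be the diagonal projection onto $\{u_i,u_i'\}$. For the bit vector $x$, equation (2) becomes
$$M_0y^+=\alpha e_s,\qquad M_xy^-=\alpha e_s,\qquad\text{where }M_x=D-\beta A_H+\beta\sum_i(2x_i-1)E_i.$$

Extend these equations to $x\in[0,1]^N$. The matrix $M_x$ is symmetric and strictly diagonally dominant, with nonpositive off-diagonal entries. Hence $y^-\ge0$. Its rows then give $y^-(s)\ge\alpha/b_0$ and $y^-(v)\ge\beta\,y^-(\operatorname{parent}(v))/(d(v)+1)$. Multiplying along a path from the root, we obtain
$$y^-(u_i)=y^-(u_i')\ge\frac{\alpha\,4^{-h}}{12N}.$$

Now $\pi(s,t)=b_0\,(y^+(s)-y^-(s))/2$, and $y^+$ does not depend on $x$. Differentiating $y^-(s)=\alpha\,e_s^\top M_x^{-1}e_s$ yields
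$$\frac{\partial\pi(s,t)}{\partial x_i}=\frac{2\beta b_0}\alpha\,y^-(u_i)^2\ge\frac{\alpha\,b_0\,16^{-h}}{144N^2}=:\delta.$$

**Choice of $N^*$.** We have $16^h\le\operatorname{polylog}n$ and $b_0\ge\frac12\min\{n^\gamma,N^*\}$. Therefore $\varepsilon\le\delta\sqrt N/30$ holds for
$$N^*=\min\{n,\varepsilon^{-2},(n^\gamma/\varepsilon)^{2/3}\}/\operatorname{polylog}n.$$
Lemma 15 gives $\Omega(N^*)$ queries. If this $N^*$ is below $400$, the claimed bound is trivial. $\square$

## A Tail Bounds

**Bernstein's inequality** (see [5]). If $S$ is a sum of independent variables with values in $[0,B]$, then
$$\Pr[|S-\mathbb ES|\ge x]\le2\exp\Big(-\frac{x^2}{2B(\mathbb ES+x/3)}\Big).$$

**Reverse Chernoff bound** [12]. Let $X$ be binomial with mean $\nu$ and success probability at most $\frac12$. Suppose $0<\delta\le\frac12$ and $\delta^2\nu\ge3$. Then $\Pr[X\le(1-\delta)\nu]$ and $\Pr[X\ge(1+\delta)\nu]$ are both at least $e^{-9\delta^2\nu}$.

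## B Modifying Our Approach for Directed Graphs

**Theorem 17.** *Let $\Delta\ge2$. On directed graphs with in- and out-degrees at most $\Delta$, SSPPR-A can be answered w.h.p. in expected time $\tilde O(\varepsilon^{-\kappa}/\alpha)$, or with $O(m)$ queries. Every algorithm with success probability $\frac23$ needs $\Omega(\min\{m,\varepsilon^{-\kappa}/\alpha\})$ queries.*

*Proof.* **Algorithm.** Reading the reachable subgraph takes $O(m)$ queries. For the other bound, put $T=(8/\varepsilon)^\kappa$ and $k=\lfloor\log_\Delta T\rfloor$. Let $P$ be the transition matrix. For $0\le j\le k$,
$$\pi(s,t)=\alpha\sum_{i<k+j}\beta^iP^i(s,t)+\beta^{k+j}\nu_j(t),\qquad\text{where }\nu_j=\pi(s,\cdot)P^{k+j}.\tag{11}$$

Run $\lceil CT\ln(nT)\rceil$ discounted walks from $s$, and extend each by $2k$ ordinary steps. This yields an empirical distribution $\hat\nu_j$ for every $\nu_j$. By Bernstein's inequality, w.h.p. all $j$ and $t$ satisfy $|\hat\nu_j(t)-\nu_j(t)|\le\frac14(\sqrt{\nu_j(t)/T}+1/T)$. Rearranging gives
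$$|\hat\nu_j(t)-\nu_j(t)|\le\sqrt{\hat\nu_j(t)/T}+1/T.\tag{12}$$

For each $t$, let $j(t)$ be the least $j$ with $\hat\nu_j(t)\le\Delta^{j+1}/T$. Then $j(t)\le k$. Evaluate (11) at $j=j(t)$, computing the sum exactly and replacing $\nu_j$ by $\hat\nu_j$.

**Cost.** The rows $P^i(s,\cdot)$ for $i\le k$ take $O(T)$ time in total. A node with $j(t)=j\ge1$ also needs the columns $P^i(\cdot,t)$ for $i<j$, and their inner products with $P^k(s,\cdot)$. These take $O(\Delta^j)$ time. There are at most $T/\Delta^j$ such nodes, since each has $\hat\nu_{j-1}(t)>\Delta^j/T$. The exact computation thus takes $O((k+1)T)$ time, and the walks take $\tilde O(T/\alpha)$.

**Error.** Put $j=j(t)$ and $x=\min\{\Delta^{j+1},T\}\in[1,T]$. Then $\beta^k\le2T^{-\xi}$ and $\beta^j\le2x^{-\xi}$. By (12), the error is at most
$$8T^{-1-\xi}x^{1/2-\xi}\le8\max\{T^{-1-\xi},T^{-1/2-2\xi}\}=8T^{-1/\kappa}=\varepsilon.$$

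**Lower bound.** Take an out-tree of depth $k$ rooted at $s$. The root has $b_0\le\Delta$ children and the other internal nodes have $\Delta$ children. It has $N=b_0\Delta^{k-1}\ge200$ leaves, and $\beta^k\ge N^{-\xi}/2$.

Attach a *track* to each leaf. A track has layers $0,\dots,h$, where $1\le h\le1/\alpha$, and each layer has an upper and a lower node. Consecutive layers are joined by two forward edges, which are parallel or crossed according to a hidden uniform bit. The leaf is the upper node of layer $0$.

The last upper nodes of the tracks are the leaves of a reversed copy of the tree, whose root points to a node $t$. The last lower node of track $i$ points to a node $t_i$. Each of $t,t_1,\dots,t_N$ lies on its own directed $2$-cycle. The graph has $O(Nh)$ edges.

Let $o_i=1$ if track $i$ has an even number of crossings, and $o_i=0$ otherwise. Then
$$\pi(s,t_i)=\frac{\beta^{k+h+1}}{(1+\beta)N}(1-o_i),\qquad\pi(s,t)=\frac{\beta^{2k+h+1}}{(1+\beta)N}\sum_io_i.$$
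Since $\beta^h\ge\frac14$, the two coefficients are at least $N^{-1-\xi}/32$ and $N^{-1-2\xi}/64$.

Suppose $\varepsilon\le c'N^{-1/\kappa}$ for a small constant $c'$. If $1/\kappa=1+\xi$, a correct output determines every $o_i$. Otherwise Lemma 15 applies to $\pi(s,t)$ as a function of the $o_i$.

An algorithm with at most $Nh/8$ expected queries reads at most $Nh/2$ bits with probability at least $\frac34$. At least $N/2$ of the $o_i$ are then still independent and uniform. In either case, its conditional success probability is at most $\frac15$, so it fails with probability more than $\frac13$.

Finally, choose $N=\Theta(\min\{m,\varepsilon^{-\kappa}\})$ and $h=\Theta(\min\{1/\alpha,m/N\})$, with suitably small constants. $\square$

## C Running Time for Small $\alpha$

Lemma 3 uses only the decomposition $\pi(s,\cdot)=q+\mu$ and a bound on $\mu$. We may therefore substitute a faster push procedure.

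Cui, Wei, and Yang [7] compute, w.h.p., an approximation satisfying (5) with threshold $1/U'$ in $\tilde O(U'/\sqrt\alpha)$ time. Take $U'=\sqrt\Delta/(\alpha^{1/4}\varepsilon)$. If $\Delta/U'\le\varepsilon$, return $q$. Otherwise apply Lemma 3 with $\omega=\tilde O(\Delta/(U'\varepsilon^2))$. This answers SSPPR-A w.h.p. in expected time $\tilde O(\sqrt\Delta/(\alpha^{3/4}\varepsilon))$.

Li, Xu, Yang, and Zhou [13, Theorem 1.1] work in a model where a symmetric diagonally dominant M-matrix system is solved exactly at nearly linear cost. In that model they answer SSPPR-D in expected time $\varepsilon_d^{-1-o(1)}$, independently of $\alpha$.

**Corollary 18.** *In the model of [13], SSPPR-A on undirected graphs can be answered with failure probability $p$ in expected time $U^{\theta+o(1)}$.*

*Proof.* If $\alpha\ge1/\ln U$, use Theorem 8. Otherwise $U^\theta=\Theta(U)$ by (3). Run the algorithm of [13] with $\varepsilon_d=1/(4U)$, and let $S$ contain the nodes whose estimate is at least $d(v)/(2U)$. Then $S$ has volume at most $4U$, and $\pi(s,v)\le d(v)/U$ outside $S$.

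Let $q(t)$ be the probability that the discounted walk from $s$ ends at $t$ without leaving $S$. Let $r(v)$ be the probability that $v$ is the first node outside $S$ that it visits. One linear solve on $S$ gives both vectors. They satisfy $\pi(s,\cdot)=q+\mu$ and $\|r\|_1\le1$.

Since $r$ vanishes on $S$, equation (2) shows that a positive maximum of $\mu/d$ is attained outside $S$. Hence $\mu\le d/U$ everywhere. Step 2 of Algorithm 1 is therefore correct by the proof of Theorem 4, and it takes $O(U)$ expected time. $\square$
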